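\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\allowdisplaybreaks

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Normal Curvature Pinching]{Normal Curvature Pinching for High Codimension Mean Curvature Flow in the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed minimal submanifold of the unit sphere with $|A(u,u)|^2<\frac13$ for all unit vectors $u$ is totally geodesic, by a theorem of Gauchman. We prove the corresponding convergence theorem for mean curvature flow in all sufficiently large dimensions and in every codimension: under this bound the flow contracts to a round point or converges to a great sphere. The result holds with $\frac13+\e_0$ in place of $\frac13$, for an absolute constant $\e_0>0$, and therefore also improves Gauchman's constant in large dimensions.

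The hypothesis allows $|A|^2$ to be of order $n^2$ and to exceed $|H|^2$, far outside the range of quadratic pinching. The proof combines a time dependent bound on the eigenvalues of all shape operators with a coarse quadratic pinching quantity.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M^n$ be closed and connected. Immersions $F(\cdot,t)\colon M\to\mathbb S^{n+m}$ into the unit sphere move by mean curvature flow (MCF) if
\begin{align*}
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\end{align*}
where $H$ is the trace of the second fundamental form $A$. Area is lost at the rate $\int|H|^2$, and the stationary solutions are the minimal submanifolds. A convergence theorem for the flow thus contains both a rigidity theorem for minimal submanifolds and a sphere theorem.

The first such theorems are due to Huisken, for convex hypersurfaces of Euclidean space \cite{Huisken1984} and for quadratically pinched hypersurfaces of the sphere \cite{Huisken1987}. Andrews--Baker \cite{AndrewsBaker} extended the theory to high codimension. Baker \cite{Baker}, see also \cite{BakerNguyen}, showed that for $n\ge4$ a closed submanifold of $\mathbb S^{n+m}$ with
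\begin{align}\label{eq_baker}
|A|^2<\frac{|H|^2}{n-1}+2
\end{align}
either contracts to a round point in finite time or converges smoothly to a totally geodesic sphere. Lei--Xu \cite{LeiXu} and Pu \cite{Pu} weakened \eqref{eq_baker}. Recently Chow \cite{Chow} and Nguyen--Vogiatzi \cite{NV} obtained convergence under tensorial conditions in Euclidean space, and these apply to submanifolds of the sphere as well. For large $n$, each of these hypotheses forces
\begin{align}\label{eq_known}
|A|^2\le n+\frac2n|H|^2.
\end{align}

A different classical pinching condition concerns the normal curvature
\begin{align*}
\sigma=\max_{|u|=1}|A(u,u)|^2.
\end{align*}
Gauchman \cite{Gauchman} proved that a closed minimal submanifold with $\sigma<\frac13$ is totally geodesic, with the constant $(3-2/n)^{-1}$ when $n$ is odd. The Veronese embeddings of the four projective planes have $\sigma\equiv\frac13$. Xu--Fang--Xiang \cite{XFX} treated parallel mean curvature. Using Ricci flow, Xu--Zhao \cite{XuZhao} showed that every closed submanifold with $\sigma<\frac13$ is diffeomorphic to a sphere. Petrunin \cite{Petrunin} and Chodosh--Li \cite{ChodoshLi} proved sphere theorems at the same threshold for submanifolds of a ball.

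The natural convergence problem is whether $\sigma<\frac13$ forces MCF to converge to a round point or a great sphere. It belongs to the programme, surveyed by Lei--Xu \cite{LeiXuSurvey}, of turning rigidity theorems into convergence theorems. To our knowledge, convergence was not known under any bound on $\sigma$ that is independent of the dimension and codimension. Our purpose is to solve this problem in large dimensions.

The hypothesis is very different from \eqref{eq_known}. Consider
\begin{align*}
F_0(z)=\left(\sqrt{\frac{14}{15}}\,z,\ \sqrt{\frac{n+1}{15n}}\Bigl(zz^T-\frac{I}{n+1}\Bigr)\right),\qquad z\in\mathbb S^n.
\end{align*}
This is an embedding into a unit sphere which induces a round metric. Differentiating twice along great circles shows that, as $n\to\infty$,
\begin{align*}
\sigma\to\frac{37}{128}<\frac13,\qquad \frac{|H|^2}{n^2}\to\frac7{128},\qquad \frac{|A|^2}{n^2}\to\frac{15}{128}.
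\end{align*}
So $|A|^2>2|H|^2$ in this example.

The bound $\sigma<\frac13$ is not preserved, as shrinking geodesic spheres show. We replace it by a family of conditions which opens up in the direction of the mean curvature vector. Write $X=H/n$, and for a normal vector $\xi$ let $A_\xi$ be the shape operator and $X_\xi=\ip X\xi$. The model inequality, in the operator norm, is
\begin{align}\label{eq_model}
\|A_\xi-\theta X_\xi I\|^2\le\frac13|\xi|^2+\frac{\theta^2}2X_\xi^2,\qquad \theta=1-e^{-4nt/3}.
\end{align}
We call conditions of this form \emph{shifted pinching}. At $t=0$ the inequality \eqref{eq_model} says that $\sigma\le\frac13$. For $t>0$ and large $|H|$ it gives uniform convexity in the direction of $H$. The coefficient $\theta^2/2$ is exactly what the Codazzi equations pay for, and \eqref{eq_model} is preserved up to one error term, of size $|X|^2/n$.

To control this error at high curvature we use the idea behind the quadratic convexity of Nguyen--Vogiatzi \cite{NV}. They add a multiple of a quadratic pinching quantity to an expression involving the least principal curvature, so that the good terms in the evolution of the former absorb the bad terms of the latter. We let both coefficients in \eqref{eq_model} depend on
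\begin{align}\label{eq_U}
U=3+\frac1{n^2}\left(\frac2n|H|^2-|A|^2\right).
\end{align}
This requires a constant slightly smaller than $\frac13$. We obtain it by showing that in large dimensions the flow improves the constant by a definite amount in a short time. The reason is that equality in Gauchman's estimate can only persist if about $n/2$ shape operators almost anticommute, which is impossible for large $n$.

\begin{theorem}[Convergence under normal curvature pinching]\label{thm_main}
There are absolute constants $\e_0>0$ and $n_0$ with the following property. Let $F:M^n\times[0,T)\to\mathbb S^{n+m}$ be the maximal smooth MCF of a closed connected manifold, where $n\ge n_0$ and $m\ge1$. Suppose that initially
\begin{align*}
|A(u,u)|^2\le\frac13+\e_0\qquad\text{for every unit tangent vector }u.
\end{align*}
Then one of the following holds.
\begin{enumerate}[(i)]
\item $T<\infty$ and the flow contracts to a round point.
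\item $T=\infty$ and the flow converges smoothly to a totally geodesic $n$-sphere.
\end{enumerate}
\end{theorem}

The second half of the proof gives a result which needs no bound on the mean curvature. Here $\mathring A$ is the trace free part of $A$.

\begin{theorem}[Convergence with arbitrary mean curvature]\label{thm_tracefree}
Let $0<\delta\le\frac1{30}$ and $n\ge(100/\delta)^4$. The conclusion of Theorem~\ref{thm_main} holds if initially
\begin{align*}
\ip{\mathring A(u,u)}{\xi}^2\le\frac13-\delta+\Bigl(\frac12-\delta\Bigr)\frac{\ip H\xi^2}{n^2}
\end{align*}
for all unit tangent vectors $u$ and unit normal vectors $\xi$.
\end{theorem}

\begin{corollary}\label{cor_main}
Let $M^n$, $n\ge n_0$, be a closed connected immersed submanifold of $\mathbb S^{n+m}$ with $\sigma\le\frac13+\e_0$. Then $M$ is diffeomorphic to $\mathbb S^n$ and the immersion is regularly homotopic to a great sphere. If $M$ is minimal, it is totally geodesic.
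\end{corollary}

\begin{remark}
\begin{enumerate}
\item We do not settle the problem in dimensions $n<n_0$, and our $n_0$ is very large. Theorem~\ref{thm_main} as stated fails for $n=2,4,8,16$, because of the Veronese planes. Convergence under the strict bound $\sigma<\frac13$ remains open in small dimensions.
\item We do not determine the optimal constant in large dimensions. It is at most $\frac12$, since the immersion $(z,\phi)\mapsto(\sqrt{2/3}\,e^{i\phi}z,\sqrt{1/3}\,e^{2i\phi})$ of $\mathbb S^{n-1}\times\mathbb S^1$ has $\sigma\equiv\frac12$, see \cite{ChodoshLi}.
\item Taking the maximum of $|A(u,u)|$ over the unit tangent bundle goes back to Ros \cite{Ros} and Gauchman \cite{Gauchman}. Moving families of curvature conditions were used by B\"ohm--Wilking \cite{BW} for Ricci flow and by Chow \cite{Chow} for MCF.
\end{enumerate}
\end{remark}

Section~\ref{sec_notation} contains the evolution equations and the linear algebra, including the bound on almost anticommuting families. In Section~\ref{sec_contact} we derive one differential inequality at a point where shifted pinching first fails. Section~\ref{sec_improve} uses it to lower the constant below $\frac13$ in a short time. In Section~\ref{sec_preserve} we bring in the quantity $U$ and obtain an estimate for all later times, which gives planarity and convexity at high curvature. The theorems are proved in Section~\ref{sec_convergence}.

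\section{Notation and Algebraic Pinching Estimates}\label{sec_notation}

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert--Schmidt norm, so that $\sigma=\max_{|\xi|=1}\|A_\xi\|^2$. In an orthonormal normal frame $\nu_\alpha$ we put $A_\alpha=A_{\nu_\alpha}$. Where $H\ne0$ we set $\nu=H/|H|$ and write $A=h\nu+A^-$ with $h=A_\nu$. The Gram operator $G$ on the normal space is defined by
\begin{align*}
\ip{G\xi}\eta=\frac1n\ip{A_\xi}{A_\eta},
\end{align*}
and $G_{\xi\xi}=\ip{G\xi}\xi$.

It is convenient to use the time variable and heat operator
\begin{align*}
\tau=nt,\qquad \cL=\frac1n(\nabla_{\partial_t}-\Delta),
\end{align*}
where $\nabla_{\partial_t}$ is the time connection compatible with the metrics on the tangent and normal bundles. A dot denotes $d/d\tau$. The evolution equations in the unit sphere \cite{AndrewsBaker,Baker} then read
\begin{align}\label{eq_evolA}
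(\cL A)_\xi=A_{G\xi}+\mathcal C(A_\xi)+2X_\xi I-A_\xi,\qquad \cL X=GX+X,
\end{align}
where $\mathcal C(S)=\frac1n\sum_\alpha[A_\alpha,[A_\alpha,S]]$. Since $|A|^2=n\tr G$, it follows that
\begin{align}\label{eq_evolG}
\frac12\cL\tr G=\tr G^2+\frac1{n^2}\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2+2|X|^2-\tr G-\frac{|\nabla A|^2}{n^2}.
\end{align}
The Codazzi equations say that $\nabla A$ is totally symmetric, and they imply $|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$, see \cite{AndrewsBaker}.

Throughout, $\theta(\tau)\in[0,1]$ is a solution of $\dot\theta=\frac43(1-\theta)$, possibly $\theta\equiv1$. We set
\begin{align*}
\mu=1-\theta,\qquad Z_\xi=A_\xi-\theta X_\xi I.
\end{align*}
Then $\tr Z_\xi=n\mu X_\xi$, and \eqref{eq_evolA} gives
\begin{align}\label{eq_evolZ}
(\cL Z)_\xi=Z_{G\xi}+\mathcal C(Z_\xi)-Z_\xi+\frac23\mu X_\xi I.
\end{align}
For $P>0$ and $B\ge0$, we say that $\cS(P,B)$ holds at a point if
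\begin{align*}
\|Z_\xi\|^2\le P|\xi|^2+BX_\xi^2\qquad\text{for every normal vector }\xi.
\end{align*}
It holds strictly if the inequality is strict for all $\xi\neq0$.

\subsection{Consequences of shifted pinching}

The term $BX_\xi^2$ has rank one in $\xi$. It is therefore counted only once in a sum over tangent directions.

\begin{lemma}[Weighted sums]\label{lem_rows}
Let $L$ be a linear map between Euclidean spaces such that $|L^*\eta|^2\le P|\eta|^2+B\ip Y\eta^2$ for a fixed vector $Y$ and all $\eta$. If $e_j$ is an orthonormal basis of the domain and $0\le a_j\le a$, then
\begin{align*}
\sum_ja_j|Le_j|^2\le P\sum_ja_j+aB|Y|^2.
\end{align*}
\end{lemma}

\begin{proof}
The quadratic form $|L^*\eta|^2$ is at most $P|\eta|^2$ on $Y^\perp$. So at most one eigenvalue of $LL^*$ exceeds $P$, and none exceeds $P+B|Y|^2$. The same is true of $L^*L$. Hence $L^*L\le PI+B|Y|^2v\otimes v$ for a unit vector $v$, and the claim follows.
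\end{proof}

Suppose that $\cS(P,B)$ holds. For a unit vector $u$, apply the lemma to $L=Z(u,\cdot)$, and also to the projection of this map onto $X^\perp$. This gives
\begin{align}\label{eq_rows}
\sum_\alpha Z_\alpha^2\le(nP+B|X|^2)I,\qquad |A^-|^2\le n^2P.
\end{align}

\subsection{Almost anticommuting families}

By the Hurwitz--Radon theorem, there are only $O(\log n)$ anticommuting symmetric involutions of $\mathbb R^n$. We need a weak but stable form of this fact. For related dimension bounds from approximate Clifford relations see Regev--Vidick \cite{RV}.

\begin{lemma}[Dimension bound]\label{lem_clifford}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $\xi\mapsto S_\xi$ be a linear map from a Euclidean space $V$ to the symmetric $n\times n$ matrices, with
\begin{align*}
\|S_\xi\|\le|\xi|,\qquad \frac1n|S_\xi|^2\ge(1-\gamma)|\xi|^2.
\end{align*}
Then $\dim V\le16+n/12$.
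\end{lemma}

\begin{proof}
Assume $d=\dim V>16$, and let $S_1,\dots,S_d$ be the images of an orthonormal basis $\xi_1,\dots,\xi_d$. In this proof $C$ denotes absolute constants. Write $Y\approx Y'$ if $|Y-Y'|\le C\sqrt{\gamma n}$. In that case $|\tr Y-\tr Y'|\le C\sqrt\gamma\,n$.

For a unit vector $\xi$ we have $0\le I-S_\xi^2\le I$, so $|I-S_\xi^2|^2\le\tr(I-S_\xi^2)\le\gamma n$. Taking $\xi=\xi_\alpha$ and $\xi=(\xi_\alpha\pm\xi_\beta)/\sqrt2$ gives
\begin{align*}
S_\alpha^2\approx I,\qquad S_\alpha S_\beta\approx-S_\beta S_\alpha\quad(\alpha\ne\beta).
\end{align*}
Multiplication by $S_\alpha$ does not increase the Hilbert--Schmidt norm. These relations can therefore be used any bounded number of times inside a product of the $S_\alpha$.

For $1\le i\le4$ set $J_i=S_{4i-3}S_{4i-2}S_{4i-1}S_{4i}$. Then
\begin{align*}
J_i^T\approx J_i,\qquad J_i^2\approx I,\qquad J_iJ_k\approx J_kJ_i,\qquad S_\alpha J_i\approx J_iS_\alpha\quad(\alpha>16).
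\end{align*}
Consequently the matrices
\begin{align*}
\Pi=\frac1{16}\prod_{i=1}^4(I+J_i),\qquad Y_\alpha=\Pi S_\alpha\Pi\quad(\alpha>16)
\end{align*}
satisfy $\Pi^T\Pi\approx\Pi$ and $Y_\alpha^TY_\alpha\approx\Pi$. Apart from $I$, each term $J$ in the expansion of $16\Pi$ is a product of an even number of distinct $S_\beta$. For any one of its factors, $S_\beta JS_\beta\approx-J$. Since $\tr(S_\beta JS_\beta)=\tr(S_\beta^2J)$, we obtain $|\tr J|\le C\sqrt\gamma\,n$. Thus $\frac1n|\Pi|^2$ and $\frac1n|Y_\alpha|^2$ both lie within $C\sqrt\gamma$ of $\frac1{16}$.

On the other hand, for any vectors $v$ and $w$,
\begin{align*}
\sum_\alpha\ip{S_\alpha v}w^2=\max_{|\xi|=1}\ip{S_\xi v}w^2\le|v|^2|w|^2.
\end{align*}
Summing over the columns $v$ and rows $w$ of $\Pi$ gives $\sum_{\alpha>16}|Y_\alpha|^2\le|\Pi|^4$. Hence
\begin{align*}
(d-16)\Bigl(\frac1{16}-C\sqrt\gamma\Bigr)\le n\Bigl(\frac1{16}+C\sqrt\gamma\Bigr)^2,
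\end{align*}
which proves the lemma when $\gamma$ is small enough.
\end{proof}

\begin{lemma}[Improved reaction estimate]\label{lem_improved}
If $n\ge384$ and $\sigma\le\Lambda$ at a point, where $\Lambda>0$, then
\begin{align*}
\tr G^2+\frac1{n^2}\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2\le3\Lambda\tr G-\gamma\Lambda\Bigl(\tr G-\frac{n\Lambda}8\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
The eigenvalues of $G$ lie in $[0,\Lambda]$. Apply Lemma~\ref{lem_clifford} to $\Lambda^{-1/2}A_\xi$ on the span of the eigenvectors with eigenvalue greater than $(1-\gamma)\Lambda$. It shows that there are at most $16+n/12\le n/8$ such eigenvalues. The others sum to at least $\tr G-n\Lambda/8$, so
\begin{align*}
\tr(\Lambda G-G^2)\ge\gamma\Lambda\Bigl(\tr G-\frac{n\Lambda}8\Bigr).
\end{align*}
Next fix $\beta$ and diagonalise $A_\beta$, with eigenvalues $a_i$. Since $|A(e_i,e_j)|^2\le\Lambda$,
\begin{align*}
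\sum_\alpha|[A_\alpha,A_\beta]|^2=\sum_{i,j}(a_i-a_j)^2|A(e_i,e_j)|^2\le2n\Lambda|A_\beta|^2.
\end{align*}
Summing over $\beta$ bounds the commutator term by $2\Lambda\tr G$.
\end{proof}

\section{Evolution of Shifted Pinching}\label{sec_contact}

Let $P>0$ and $B$ be smooth functions of space and time. A \emph{contact} for $\cS(P,B)$ consists of a point $(x,\tau)$ and a unit normal vector $\xi$ there such that $\cS(P,B)$ holds on $M$ during a time interval ending at $\tau$, with equality for $\xi$. If $\cS(P,B)$ holds strictly at some time and no contact occurs, then it continues to hold strictly, since $M$ is compact.

At a contact we use the notation
\begin{align*}
y=X_\xi,\qquad \rho=\|Z_\xi\|=\sqrt{P+By^2},\qquad p=P-\frac13,\qquad D=\rho^2-\frac1n|Z_\xi|^2.
\end{align*}
Then $D\ge0$. Since $\frac1n\tr Z_\xi=\mu y$, we also have
\begin{align}\label{eq_D}
G_{\xi\xi}=\rho^2+(1-\mu^2)y^2-D.
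\end{align}

\begin{lemma}[Contact inequality]\label{lem_contact}
Let $n\ge2$ and $B=\frac12\theta^2-b$, where either $b\equiv0$ or $0<b\le\frac12\theta^2$. At a contact for $\cS(P,B)$,
\begin{align}\label{eq_contact}
\begin{split}
\frac12\cL P\le{}&P(3p+|p|-D)+\frac2nP|X|^2\\
&+y^2\left(-\frac{\theta^2}6+b+4|p|+\frac12\cL b+\frac{|\nabla b|^2}{nb}\right).
\end{split}
\end{align}
The last term in the bracket is omitted if $b\equiv0$.
\end{lemma}

After changing the sign of $\xi$ if necessary, we may assume that $\rho$ is an eigenvalue of $Z_\xi$. Choose an orthonormal eigenbasis $e_j$, with eigenvalues $z_j$ and $z_1=\rho$, and put $u=e_1$. Extend $u$ and $\xi$ by parallel transport, first in time and then along radial geodesics. The function
\begin{align*}
\Phi=|Z_\xi u|^2-P-BX_\xi^2
\end{align*}
is nonpositive up to the contact time and vanishes at the contact. Thus $\cL\Phi\ge0$ there. By \eqref{eq_evolA}, \eqref{eq_evolZ} and $\cL B=\frac43\theta\mu-\cL b$,
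\begin{align}\label{eq_Phi}
0\le\frac12\cL\Phi=\mathcal R+\frac1n\mathcal G-\frac12\cL P+y^2\Bigl(\frac12\cL b-\frac23\theta\mu\Bigr),
\end{align}
where
\begin{align*}
\mathcal R&=\ip{\rho Z(u,u)-ByX}{G\xi}+\rho\,\mathcal C(Z_\xi)_{11}-\rho^2+\frac23\mu\rho y-By^2,\\
\mathcal G&=-\sum_k|(\nabla_kZ)_\xi u|^2+B|\nabla y|^2-2y\ip{\nabla b}{\nabla y}.
\end{align*}

\subsection{Reaction terms}

\begin{lemma}\label{lem_reaction}
At a contact,
\begin{align*}
\mathcal R\le P(3p-D)+\frac4nPB|X|^2-2p\mu\rho y+y^2\bigl(P(1-\mu^2+3B)-2B\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The quadratic form $\eta\mapsto|Z_\eta u|^2-P|\eta|^2-BX_\eta^2$ is nonpositive and vanishes at $\xi$. Its first variation gives $\rho Z(u,u)-ByX=P\xi$. So the first term of $\mathcal R$ equals $PG_{\xi\xi}$.

In the eigenbasis,
\begin{align*}
\mathcal C(Z_\xi)_{11}=\frac2n\sum_{j>1}(\rho-z_j)|Z(u,e_j)|^2.
\end{align*}
The map $L=Z(u,\cdot)$ sends $u^\perp$ into $\xi^\perp$, and we restrict it to these spaces. For $\eta\perp\xi$ and every $s\in\mathbb R$, we have
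\begin{align*}
|L^*\eta|^2\le|Z_{\eta+s\xi}u|^2\le P|\eta|^2+Ps^2+B(X_\eta+sy)^2.
\end{align*}
Minimising over $s$ yields $|L^*\eta|^2\le P|\eta|^2+PB\rho^{-2}X_\eta^2$. The weights $\rho-z_j$ lie in $[0,2\rho]$ and sum to $n(\rho-\mu y)$. Lemma~\ref{lem_rows} therefore gives
\begin{align*}
\rho\,\mathcal C(Z_\xi)_{11}\le2P\rho(\rho-\mu y)+\frac4nPB|X|^2.
\end{align*}
Inserting this, together with \eqref{eq_D} and $\rho^2=P+By^2$, proves the claim.
\end{proof}

\subsection{Gradient terms}

\begin{lemma}\label{lem_gradient}
At a contact, $\mathcal G\le0$ if $b\equiv0$, and $\mathcal G\le y^2|\nabla b|^2/b$ if $b>0$.
\end{lemma}

\begin{proof}
The tensor $T=\ip{\nabla A}\xi$ is totally symmetric, and $y_k=\nabla_ky=\frac1n\sum_iT_{kii}$. We have
\begin{align*}
\sum_k|(\nabla_kZ)_\xi u|^2=\sum_{k,j}(T_{k1j}-\theta\delta_{1j}y_k)^2.
\end{align*}
For each $a>1$, the terms with $(k,j)=(a,1)$ and $(k,j)=(1,a)$ add up to
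\begin{align*}
(T_{a11}-\theta y_a)^2+T_{a11}^2\ge\frac{\theta^2}2y_a^2.
\end{align*}
By Cauchy--Schwarz, the terms with $k=j$ add up to
\begin{align*}
(T_{111}-\theta y_1)^2+\sum_{j>1}T_{1jj}^2\ge\frac{(n-\theta)^2}ny_1^2\ge\frac{\theta^2}2y_1^2.
\end{align*}
Hence $\mathcal G\le-b|\nabla y|^2-2y\ip{\nabla b}{\nabla y}$, and completing the square finishes the proof.
\end{proof}

\subsection{Proof of the contact inequality}

Insert Lemmas~\ref{lem_reaction} and \ref{lem_gradient} into \eqref{eq_Phi}. With $P=\frac13+p$ and $1-\mu^2=\theta(1+\mu)$, the coefficient of $y^2$ contains
\begin{align*}
P(1-\mu^2+3B)-2B-\frac23\theta\mu&=\frac{\theta^2}3-B+p(1-\mu^2+3B)\\
&\le-\frac{\theta^2}6+b+\frac52|p|.
\end{align*}
Since $0\le B\le\frac12$, we also have $\frac4nPB|X|^2\le\frac2nP|X|^2$ and
\begin{align*}
-2p\mu\rho y\le|p|(\rho^2+y^2)\le|p|P+\frac32|p|y^2.
\end{align*}
This gives \eqref{eq_contact}.\qed

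\section{Initial Improvement}\label{sec_improve}

In this section $\theta=1-e^{-4\tau/3}$. With $\gamma$ as in Lemma~\ref{lem_clifford}, fix the absolute constants
\begin{align}\label{eq_constants}
c=\frac\gamma{35},\qquad \tau_0=\frac c{10},\qquad \delta_0=\frac{c\tau_0^4}{300},\qquad \e_0=\frac{\delta_0}4,\qquad n_0=\bigl\lceil(100/\delta_0)^4\bigr\rceil.
\end{align}
Note that $\tau_0<\frac1{350}$ and that $\tau\le\theta\le\frac43\tau$ on $[0,\tau_0]$.

\begin{proposition}[Improvement of the constant]\label{prop_improve}
Let $n\ge n_0$ and suppose that $\sigma\le\frac13+\e_0$ initially. Then the flow exists beyond $\tau=\tau_0$, and $\cS(\frac13-\delta_0,\frac12\theta^2-\delta_0)$ holds at that time.
\end{proposition}

\begin{proof}
Put $\omega=\e_0+\frac1n\le\frac12\delta_0$. All estimates below are for $\tau\le\tau_0$. The improvement is first obtained for $|A|^2$. It then passes to the Gram operator, and from there to the operator norms.

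Suppose that $\cS(P,\frac12\theta^2)$ holds with $P\le\frac12$. Since $\mu|X_\xi|\le\|Z_\xi\|$, we get $(\mu^2-\frac12\theta^2)|X|^2\le\frac12$, and so $|X|\le1$. If $P$ depends only on time, Lemma~\ref{lem_contact} with $b\equiv0$ shows that at a contact
\begin{align}\label{eq_short}
\frac12\dot p\le6|p|+\omega-PD-\frac16\tau^2y^2.
\end{align}

\smallskip\noindent\emph{A preliminary bound.} Take $p=\omega e^{16\tau}$. Then $\cS(P,\frac12\theta^2)$ holds strictly at $\tau=0$. At a contact, \eqref{eq_short} would give $8p\le6p+\omega$, which is false. Thus the condition is preserved. Since $p\le2\omega$, $|X|\le1$ and $\frac12\theta^2\le\tau^2$, every unit normal vector satisfies
\begin{align}\label{eq_prelim}
\|Z_\xi\|^2\le\frac13+2\omega+\tau^2,\qquad \|A_\xi\|^2\le\Lambda:=\frac13+2\omega+2\tau.
\end{align}
In particular the curvature stays bounded, and the flow exists beyond $\tau_0$.

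\smallskip\noindent\emph{The norm of the second fundamental form.} Let $w=|A|^2/n^2=\frac1n\tr G$. We claim that
\begin{align}\label{eq_w}
w<\frac16+\omega-c\tau.
\end{align}
The average of $|A(u,u)|^2$ over unit vectors is $(2|A|^2+|H|^2)/(n(n+2))$. So initially $w\le(\frac12+\frac1n)(\frac13+\e_0)<\frac16+\omega$. At a first point of equality in \eqref{eq_w} we have $\frac12\cL w\ge-\frac c2$, while $\frac17\le w\le\frac15$ and $\frac13\le\Lambda\le\frac25$. By \eqref{eq_evolG} and Lemma~\ref{lem_improved},
\begin{align*}
\frac12\cL w\le(3\Lambda-1)w-\gamma\Lambda\Bigl(w-\frac\Lambda8\Bigr)+\frac2n\le4\omega+2\tau-c<-\frac c2.
\end{align*}
This contradiction proves \eqref{eq_w}.

\smallskip\noindent\emph{The Gram operator.} Set $f=\frac13+\omega(1+12\tau)-c\tau^2$. We claim that the quadratic form
\begin{align*}
\Psi=G_{\xi\xi}-4\tau X_\xi^2-f|\xi|^2
\end{align*}
is negative definite. This is true initially. At a first zero, attained by a unit vector $\xi$, put $y=X_\xi$ and extend $\xi$ by parallel transport as before. Then $\cL\Psi\ge0$, and the first variation in $\xi$ gives $G\xi-4\tau yX=f\xi$. By \eqref{eq_evolA},
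\begin{align*}
\frac12\cL\Psi={}&\ip{G\xi}{G\xi-4\tau yX}-G_{\xi\xi}-4\tau y^2+\frac1{n^2}\sum_\alpha|[A_\alpha,Z_\xi]|^2-\frac12\dot f\\
&-\frac1n\Bigl(\frac1n|(\nabla A)_\xi|^2-4\tau|\nabla y|^2\Bigr).
\end{align*}
The second line is nonpositive, because $\frac1n|(\nabla A)_\xi|^2\ge|\nabla y|^2$. Since $G_{\xi\xi}\ge f$, the first two terms add up to
\begin{align*}
(f-1)G_{\xi\xi}\le f(f-1)\le-\frac29+\Bigl|f-\frac13\Bigr|\le-\frac29+2\omega+\tau^2.
\end{align*}
By \eqref{eq_prelim} and \eqref{eq_w}, the commutator term is at most
\begin{align*}
4\|Z_\xi\|^2w\le\frac29-\frac43c\tau+3\omega+\tau^2.
\end{align*}
As $\frac12\dot f=6\omega-c\tau$, we conclude that
\begin{align*}
\frac12\cL\Psi\le-\omega-\frac13c\tau+2\tau^2<0,
\end{align*}
a contradiction. Hence, for all unit normal vectors $\xi$,
\begin{align}\label{eq_gram}
G_{\xi\xi}\le\frac13+2\omega-c\tau^2+4\tau X_\xi^2.
\end{align}

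\smallskip\noindent\emph{The operator norms.} Now take $p=\omega e^{20\tau}-\frac c{96}\tau^4$. Again $\cS(P,\frac12\theta^2)$ holds strictly at $\tau=0$. At a contact, \eqref{eq_D} and \eqref{eq_gram} give
\begin{align*}
D\ge P-G_{\xi\xi}\ge c\tau^2-4\tau y^2-|p|-2\omega.
\end{align*}
Since $D\ge0$ and $P\ge\tau/24$, it follows that
\begin{align*}
PD+\frac16\tau^2y^2\ge\frac\tau{24}(D+4\tau y^2)\ge\frac{c\tau^3}{24}-|p|-\omega.
\end{align*}
Then \eqref{eq_short} becomes
\begin{align*}
10\omega e^{20\tau}-\frac{c\tau^3}{48}\le7|p|+2\omega-\frac{c\tau^3}{24}\le9\omega e^{20\tau}+\frac{7c\tau^4}{96}-\frac{c\tau^3}{24},
\end{align*}
which is false for $\tau\le\tau_0$. So there is no contact. At the final time, $p\le2\omega-3\delta_0\le-2\delta_0$. Thus $\cS(\frac13-2\delta_0,\frac12\theta^2)$ holds at $\tau_0$. The proposition follows because $\delta_0X_\xi^2\le\delta_0|\xi|^2$.
\end{proof}

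\section{Preservation, Planarity and Convexity}\label{sec_preserve}

We now use the quadratic quantity \eqref{eq_U}. Let $\Gamma=G-X\otimes X$, so that $\ip{\Gamma\xi}\xi=\frac1n|\mathring A_\xi|^2$ and $\Gamma\ge0$. Then
\begin{align*}
U=3+\frac1n\bigl(2|X|^2-\tr G\bigr)=3+\frac1n\bigl(|X|^2-\tr\Gamma\bigr).
\end{align*}

\begin{lemma}[The quadratic quantity]\label{lem_U}
Let $n\ge9$. At a point where $\cS(P,B)$ holds with $B\le\frac12$,
\begin{align*}
3-P+\frac{|X|^2}{2n}\le U\le3+\frac{|X|^2}n,\qquad \cL U\ge\frac{|X|^4}n-20P^2.
\end{align*}
\end{lemma}

\begin{proof}
Since $|\mathring A_\xi|\le|Z_\xi|$, the hypothesis and \eqref{eq_rows} give
\begin{align*}
\Gamma\le PI+\frac12X\otimes X,\qquad \tr\Gamma\le nP+\frac12|X|^2.
\end{align*}
The bounds for $U$ follow. By \eqref{eq_evolA} and \eqref{eq_evolG},
\begin{align*}
\frac n2\cL U=|X|^4-\tr\Gamma^2-\frac1{n^2}\sum_{\alpha,\beta}|[Z_\alpha,Z_\beta]|^2+\tr G+\frac1{n^2}\Bigl(|\nabla A|^2-\frac2n|\nabla H|^2\Bigr).
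\end{align*}
The last two terms are nonnegative, since $\frac3{n+2}\ge\frac2n$. Moreover,
\begin{align*}
\tr\Gamma^2&\le P\tr\Gamma+\frac12\ip{\Gamma X}X\le nP^2+P|X|^2+\frac14|X|^4\\
&\le2nP^2+\Bigl(\frac14+\frac1{4n}\Bigr)|X|^4.
\end{align*}
Put $N=\sum_\alpha Z_\alpha^2$. Then $\sum_{\alpha,\beta}|Z_\alpha Z_\beta|^2=\tr N^2$, and \eqref{eq_rows} gives
\begin{align*}
\frac1{n^2}\sum_{\alpha,\beta}|[Z_\alpha,Z_\beta]|^2\le\frac4{n^2}\tr N^2\le\frac4n\Bigl(nP+\frac12|X|^2\Bigr)^2\le8nP^2+\frac2n|X|^4.
\end{align*}
Hence $\frac n2\cL U\ge(\frac34-\frac9{4n})|X|^4-10nP^2$, which proves the claim for $n\ge9$.
\end{proof}

\begin{proposition}[Preservation of shifted pinching]\label{prop_preserve}
Let $\tau_1\ge0$ and $\theta_1=\theta(\tau_1)$. Suppose that $0<\delta\le\theta_1^2/30$ and $n\ge(100/\delta)^4$. If $\cS(\frac13-\delta,\frac12\theta_1^2-\delta)$ holds at time $\tau_1$, then
\begin{align}\label{eq_preserved}
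\|A_\xi-\theta X_\xi I\|^2\le\Bigl(\frac13-\frac\delta2+|X|\Bigr)|\xi|^2+\frac{\theta^2}2X_\xi^2
\end{align}
for all normal vectors $\xi$ and all later times.
\end{proposition}

\begin{proof}
Put $\kappa=\delta/50$ and, as long as $U\ge1$, define
\begin{align*}
P=\frac13-\delta+\kappa U^{1/2},\qquad b=\kappa U^{-1/2},\qquad B=\frac12\theta^2-b.
\end{align*}
Then $P\le U^{1/2}$, $|p|\le U^{1/2}$ and $0<b\le\kappa$. At time $\tau_1$, Lemma~\ref{lem_U} gives $U>1$, and $\cS(P,B)$ holds strictly. While $U\ge1$ and $\cS(P,B)$ holds, the same lemma and $P\le U^{1/2}\le U$ give
\begin{align}\label{eq_Ubounds}
\frac32+\frac{|X|^2}{4n}\le U\le3+\frac{|X|^2}n,\qquad \cL U\ge\frac{|X|^4}n-20U.
\end{align}
In particular $U$ cannot reach the value $1$ before a contact occurs. It therefore suffices to exclude a contact.

The chain rule gives
\begin{align*}
\cL P\ge\frac\kappa2U^{-1/2}\cL U,\qquad \cL b=-\frac\kappa2U^{-3/2}\cL U-\frac{3\kappa}{4n}U^{-5/2}|\nabla U|^2,
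\end{align*}
while
\begin{align*}
\frac{|\nabla b|^2}{nb}=\frac\kappa{4n}U^{-5/2}|\nabla U|^2.
\end{align*}
Thus the terms involving $\nabla U$ in \eqref{eq_contact} have a favourable sum. Since $D\ge0$ and $\theta^2/6\ge\theta_1^2/6\ge5\delta$, at a contact we obtain
\begin{align}\label{eq_long}
\begin{split}
\frac\kappa4\bigl(U^{-1/2}+y^2U^{-3/2}\bigr)\cL U\le{}&P(3p+|p|)+\frac2nP|X|^2\\
&+y^2\bigl(\kappa+4|p|-5\delta\bigr).
\end{split}
\end{align}

\smallskip\noindent\emph{The case $|X|^2\le n^{3/4}$.} Here $1\le U\le4$, so $-\delta\le p\le-\frac\delta2$ and $\frac14\le P\le\frac13$. By \eqref{eq_Ubounds}, the left hand side of \eqref{eq_long} is at least $-10\kappa-5\kappa y^2$. The right hand side is at most $-\frac\delta4+n^{-1/4}+(\kappa-\delta)y^2$. Since $n^{-1/4}\le\delta/100$, this gives
\begin{align*}
0\le\frac\delta5-\frac\delta4+\frac\delta{100}+(6\kappa-\delta)y^2<0,
\end{align*}
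a contradiction.

\smallskip\noindent\emph{The case $|X|^2\ge n^{3/4}$.} Here $U\le4n^{-3/4}|X|^2$. Since $\sqrt n\ge640$, \eqref{eq_Ubounds} gives
\begin{align*}
\cL U\ge\frac{\sqrt n}{16}U^2-20U\ge\frac{\sqrt n}{32}U^2.
\end{align*}
Using $P,|p|\le U^{1/2}$ and $|X|^2\le4nU$ on the right of \eqref{eq_long}, we find
\begin{align*}
\frac{\kappa\sqrt n}{128}\bigl(U^{3/2}+y^2U^{1/2}\bigr)&\le4U+8U^{3/2}+5y^2U^{1/2}\\
&\le12\bigl(U^{3/2}+y^2U^{1/2}\bigr).
\end{align*}
This is impossible, because $\kappa\sqrt n\ge200/\delta\ge6000$.

So $\cS(P,B)$ holds for all later times. Finally $P\le\frac13-\delta+\kappa(2+|X|)$ and $B\le\frac12\theta^2$, which gives \eqref{eq_preserved}.
\end{proof}

The next estimates include a planarity estimate of the kind that Naff \cite{Naff} proved under quadratic pinching.

\begin{corollary}[Planarity and convexity]\label{cor_planar}
In the setting of Proposition~\ref{prop_preserve}, for $\tau\ge\tau_1$ we have $|A|\le C(n)(1+|H|)$. Wherever $H\ne0$,
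\begin{gather*}
|A^-|^2\le n^2(1+|X|),\qquad |\mathring h|^2\le\frac{|H|^2}{2n}+n(1+|X|),\\
h\ge\Bigl(\frac{\theta_1}4|X|-\sqrt{1+|X|}\Bigr)g.
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{eq_preserved}, $\cS(1+|X|,\frac12\theta^2)$ holds. The bounds for $|A|$ and $|A^-|$ follow from \eqref{eq_rows}. The other two follow by taking $\xi=\nu$, since $|\mathring h|^2\le n\|Z_\nu\|^2$ and $1-1/\sqrt2>\frac14$.
\end{proof}

\section{Convergence}\label{sec_convergence}

Besides Baker's theorem and standard compactness results, we use three facts about hypersurfaces of $\mathbb R^{n+1}$, in which $\eta>0$ is a constant.
\begin{enumerate}[(a)]
\item A complete connected immersed hypersurface with $h>0$ bounds a convex set \cite{Sacksteder}. If moreover $h\ge\eta|H|g$, it is compact \cite{Hamilton}.
\item A closed hypersurface with $h\ge\eta|H|g>0$ keeps this property under MCF and contracts to a point in finite time \cite{Huisken1984}.
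\item A closed convex ancient solution with $h\ge\eta|H|g$ up to its extinction time is a family of shrinking round spheres \cite{HS}.
\end{enumerate}

\begin{proposition}\label{prop_baker}
Under the hypotheses of Proposition~\ref{prop_preserve}, the maximal flow satisfies \eqref{eq_baker} on all of $M$ at some time.
\end{proposition}

\begin{proof}
We distinguish two cases, according to whether $|A|$ is bounded on $M\times[0,T)$.

\smallskip\noindent\emph{Unbounded curvature.} We follow the blowup argument in \cite[Section 3]{NV}. By Corollary~\ref{cor_planar}, $|H|$ is unbounded. Choose $(x_j,t_j)$ with
\begin{align*}
Q_j=|H|(x_j,t_j)=\max_{M\times[0,t_j]}|H|\longrightarrow\infty,
\end{align*}
and define $F_j(\cdot,s)=Q_j\bigl(F(\cdot,t_j+Q_j^{-2}s)-F(x_j,t_j)\bigr)$ for $s\le0$. These are flows in spheres of radius $Q_j$ with uniformly bounded curvature. By the interior derivative estimates and compactness for immersions \cite{Baker,Breuning}, a subsequence converges smoothly in the pointed sense. The limit is a complete connected MCF $F_\infty:M_\infty\times(-\infty,0]\to\mathbb R^{n+m}$, with $|H|=1$ at the base point at time $0$.

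By Corollary~\ref{cor_planar}, the limit satisfies $|A|\le C|H|$. Wherever $H\ne0$, it also satisfies
\begin{align*}
A^-=0,\qquad |A|^2\le\frac3{2n}|H|^2,\qquad h\ge\frac{\theta_1}{4n}|H|g.
\end{align*}
Thus $W=\frac2n|H|^2-|A|^2$ is nonnegative and vanishes exactly where $A=0$. At each point $A$ takes values in a line, so
\begin{align*}
(\partial_s-\Delta)W=2|A|^2W+2\Bigl(|\nabla A|^2-\frac2n|\nabla H|^2\Bigr)\ge0.
\end{align*}
By the strong maximum principle, each time slice is either totally geodesic or has $H\ne0$ everywhere.

On a slice of the second kind, the Codazzi equations in an eigenbasis of $h$ give $h_{jj}\nabla^\perp_i\nu=0$ for $i\ne j$. Hence $\nabla^\perp\nu=0$, and the slice lies in an affine $(n+1)$-plane. By (a), it is a compact convex hypersurface of that plane. This applies at $s=0$, so $M_\infty$ is compact. No slice can then be totally geodesic. By uniqueness of the flow, the plane does not depend on $s$. Now (b) and (c) show that $F_\infty$ is a family of shrinking round spheres.

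Since $M_\infty$ is compact and $M$ is connected, the convergence at $s=0$ takes place on all of $M$. Therefore $|A|^2/|H|^2\to\frac1n$ uniformly at the times $t_j$, and \eqref{eq_baker} holds for large $j$.

\smallskip\noindent\emph{Bounded curvature.} In this case $T=\infty$, and all derivatives of $A$ are uniformly bounded. The curvature bound also gives a uniform lower bound for the volume of intrinsic balls of a fixed small radius. If $|H|$ were bounded below along a sequence of points with times tending to infinity, it would be bounded below on parabolic neighbourhoods of a fixed size. This contradicts
\begin{align*}
\int_0^\infty\!\!\int_M|H|^2\le\operatorname{Area}(M_0).
\end{align*}
Hence $\sup_M|X|\to0$.

Fix $0<\eta<\frac14$. Choose $\tau_2\ge\tau_1$ such that $|X|<\delta/4$ and $|X|^2<\delta\eta/4$ for $\tau\ge\tau_2$, and set
\begin{align*}
P=\eta+\Bigl(\frac13-\frac\delta4-\eta\Bigr)e^{-\delta(\tau-\tau_2)}.
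\end{align*}
By \eqref{eq_preserved}, $\cS(P,\frac12\theta^2)$ holds strictly at $\tau_2$. We have $-\frac13\le p\le-\frac\delta4$. At a contact, Lemma~\ref{lem_contact} with $b\equiv0$ would give
\begin{align*}
-\frac\delta2(P-\eta)=\frac12\dot P\le-\frac\delta2P+2|X|^2,
\end{align*}
contrary to the choice of $\tau_2$. So the condition holds for all $\tau\ge\tau_2$. As $\eta$ is arbitrary and $X\to0$, it follows that $\sup_M|A|\to0$. Thus \eqref{eq_baker} holds at all large times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Take the constants \eqref{eq_constants} and $\theta=1-e^{-4\tau/3}$. We have $\delta_0\le\tau_0^2/30\le\theta(\tau_0)^2/30$. By Proposition~\ref{prop_improve}, the hypotheses of Proposition~\ref{prop_preserve} hold with $\tau_1=\tau_0$ and $\delta=\delta_0$. Proposition~\ref{prop_baker} provides a time at which \eqref{eq_baker} holds. Baker's theorem \cite{Baker,BakerNguyen}, applied from that time, gives the conclusion.
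\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tracefree}]
Take $\theta\equiv1$, so that $Z=\mathring A$. The hypothesis is then $\cS(\frac13-\delta,\frac12-\delta)$ at $\tau_1=0$. We conclude as before from Proposition~\ref{prop_baker} and Baker's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The flow is a regular homotopy. By Theorem~\ref{thm_main}, at late times the immersion is $C^1$ close to an embedded round $n$-sphere, after rescaling in the first case. Every round $n$-sphere in $\mathbb S^{n+m}$ is isotopic to a great one, which proves the first assertion. If $M$ is minimal, the flow is stationary. Then alternative (ii) holds and $M$ is totally geodesic.
\end{proof}

\end{document}
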